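# The empirical K-function at diverging radii: Brownian limits, a boundary transition, and the hyperuniform case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heinrich proved a functional central limit theorem for the empirical K-function at radii that grow with the observation window. His limit has rank one: it records only the fluctuation of the number of points, and it vanishes when the intensity is estimated. We remove all density assumptions from his theorem and add an error bound. We then find the non-degenerate fluctuations behind it for Brillinger-mixing processes. They consist of a Brownian motion and an independent Gaussian boundary process, with a transition at the scaling exponent $1/(d+1)$. Stein's modified estimator has the Brownian limit at all diverging radii that are small compared with the window, and a non-Gaussian limit at the scale of the window. For hyperuniform processes we obtain a faster rate and a stationary Gaussian limit.

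## 1. Setting and previous results

Let $N$ be a simple stationary point process on $\mathbb R^d$ with intensity $\lambda>0$. Only the translation invariance of its moment measures will be used. The process is *$B_k$-mixing* if it has locally finite moments of order $k$ and its reduced factorial cumulant measures $\gamma^{(2)}_{\rm red},\dots,\gamma^{(k)}_{\rm red}$ have finite total variation. It is *Brillinger-mixing* if this holds for all $k$.

Fix an origin-symmetric convex body $B$ and a number $R>0$. The K-function and the asymptotic variance are
$$K(\rho)=|\rho B|+g(\rho),\qquad g(\rho)=\lambda^{-1}\gamma^{(2)}_{\rm red}(\rho B),\qquad \sigma^2=\lambda+\lambda^2g(\infty).$$

We observe $N$ in convex bodies $W=W_n$ with volume $V$ and surface area $S$ (so $S=2$ if $d=1$). We consider radii of order $r=r_n$, and usually suppress the index $n$. Except in Theorem 4, we assume
$$r\to\infty,\qquad \eta:=rS/V\to0. \tag{A}$$
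The inradius $\varrho(W)$ satisfies $1/\varrho(W)\le S/V\le d/\varrho(W)$ [7, Appendix A]. Thus $\eta\to0$ is equivalent to Heinrich's condition $r/\varrho(W)\to0$.

Put $W_z=W\cap(W-z)$, $\hat\lambda=N(W)/V$, $\delta=\hat\lambda-\lambda$, and
$$T(\rho)=\sum_{x\ne y\in N\cap W}\frac{1_{\rho B}(y-x)}{|W_{y-x}|},\qquad L(\rho)=\int_{\rho B}\Big(\frac{N(W_z)}{|W_z|}-\hat\lambda\Big)dz .$$
Here $T$ is the usual unbiased estimator of $\lambda^2K$. We estimate $K$ by
$$\hat K=T/\hat\lambda^2,\qquad \tilde K=\hat K-2L/\hat\lambda,$$
both set to zero if $N(W)=0$. The first is the standard estimator. The second is Stein's modification [14, 15], with $N(W)$ in place of $N(W)-1$. It is closely related to the Landy–Szalay estimator [8].

Throughout, $Z$ is standard normal, and $\Rightarrow$ for processes denotes weak convergence in $D[0,R]$.

**Diverging radii.** The best result I know is Heinrich's [7, Theorem 2]. Let $r=V^{\alpha/d}$ and
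$$\Delta_n(t)=\sqrt V\,r^{-d}\big(T(rt)-\lambda^2K(rt)\big).$$
Assume (A), $B_4$-mixing, $\sqrt V\delta\Rightarrow\sigma Z$, and that $N$ has a bounded pair correlation function. Then, for $1/4<\alpha<1$,
$$\Delta_n(t)\Rightarrow 2\lambda\sigma|B|t^dZ. \tag{1}$$
For $0<\alpha\le1/4$ he also needs conditions on densities of $\gamma^{(3)}_{\rm red}$ and $\gamma^{(4)}_{\rm red}$. With estimated intensity the pointwise limit is zero [7, Remark 3], and the correct normalization is not determined there.

**Bounded radii.** Functional limit theorems were proved by Heinrich [6] for Poisson processes, and by Biscio and Svane [3] for classes of Gibbs and conditionally $m$-dependent processes. Svane, Biscio and Waagepetersen [16] allow an estimated intensity. Outside the Poisson case, the limiting covariances involve third- and fourth-order correlations. Frommer and Hanke [5] study the variance of pair statistics with a fixed test function, including for hyperuniform determinantal processes.

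**Related calculations.** Boundary terms in the Poisson variance appear in [9, 12]. Variance approximations for correlated processes are used in cosmology [1]. At a single radius, Theorem 2(a) below is an analogue of the classical normal limit for lag-window spectral estimators [4].

## 2. New results

**Theorem 1 (no density assumptions).** Assume (A) and $B_4$-mixing. For large $n$,
$$\Big\|\sup_{t\le R}\big|\Delta_n(t)-2\lambda|B|t^d\sqrt V\delta\big|\Big\|_{L^2}\le C\big(\sqrt\eta+r^{-d/2}\log V\big).$$
In particular, for $r=V^{\alpha/d}$ with any $\alpha\in(0,1)$, (1) holds if and only if $\sqrt V\delta\Rightarrow\sigma Z$. Under $B_8$-mixing the factor $\log V$ can be dropped, and the equivalence holds for every sequence satisfying (A).

This allows discontinuous K-functions, such as that of a Poisson cluster process of pairs at a fixed distance.

The main result identifies the next order. Define
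$$a=(r^d/V)^{1/2},\qquad b=r^d(\eta/V)^{1/2}.$$
Let $\Sigma_W$ be the surface area measure of $W$ on the unit sphere $\mathbb S^{d-1}$. For a probability measure $\varpi$ on the sphere, let $G$ be the centred Gaussian process with covariance
$$\mathbf E\,G(s)G(t)=\int_{\mathbb S^{d-1}}\int_{sB}\int_{tB}\min\big(\langle y,\theta\rangle_+,\langle z,\theta\rangle_+\big)\,dz\,dy\,\varpi(d\theta). \tag{2}$$
Its variance is positive for $t>0$.

**Theorem 2 (Brownian limit and boundary transition).** Assume (A) and Brillinger-mixing.

**(a)** With $\mathbb B$ a standard Brownian motion,
$$a^{-1}(\tilde K-K)(rt)\Rightarrow U(t):=\sqrt2\,\frac{\sigma^2}{\lambda^2}\,\mathbb B(|B|t^d).$$

**(b)** Suppose that $\Sigma_W/S\to\varpi$ weakly. Then, with $Z,U,G$ independent,
$$\Big(\sqrt V\delta,\ \frac{(\tilde K-K)(r\,\cdot)}a,\ \frac{(\hat K-\tilde K)(r\,\cdot)}b\Big)\Rightarrow\Big(\sigma Z,\ U,\ \frac{2\sigma}{\lambda}G\Big).$$
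Consequently, if $b^2/a^2=r^{d+1}S/V\to\kappa\in[0,\infty]$, then
$$\begin{aligned}a^{-1}(\hat K-K)(r\,\cdot)&\Rightarrow U+2\sqrt\kappa\,\sigma\lambda^{-1}G&&\text{if }\kappa<\infty,\\ b^{-1}(\hat K-K)(r\,\cdot)&\Rightarrow 2\sigma\lambda^{-1}G&&\text{if }\kappa=\infty.\end{aligned}$$

The assumption on $\Sigma_W/S$ always holds along subsequences. It can be omitted when $B$ is a Euclidean ball, since (2) then does not depend on $\varpi$.

For dilates of a fixed window and $r=V^{\alpha/d}$, the transition occurs at $\alpha=1/(d+1)$. Theorem 2 also shows that the rate $\sqrt\eta+r^{-d/2}$ in Theorem 1 is attained by every Brillinger-mixing process with $\sigma>0$; see (13).

If $N$ is hyperuniform, that is, $\sigma=0$, all the limits above vanish. Put
$$c_2=\lambda\delta_0+\lambda\gamma^{(2)}_{\rm red},\qquad \hat c(k)=\int\cos\langle k,u\rangle\,c_2(du),$$
where $\delta_0$ is the Dirac measure. Thus $\hat c/\lambda$ is the structure factor.

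**Theorem 3 (hyperuniform processes).** Let $d\ge2$ and let $B$ be the Euclidean unit ball. Assume (A), Brillinger-mixing, $\sigma=0$, and $\int|u|\,|c_2|(du)<\infty$. Then
$$\sqrt{V/r^{d-1}}\;(\tilde K-K)(r+t)\Rightarrow\lambda^{-2}\Xi(t).$$
Here $\Xi$ is a continuous, centred, stationary Gaussian process with positive variance and
$$\mathbf E\,\Xi(s)\Xi(t)=\frac1\pi\int_{\mathbb S^{d-1}}\int_{\mathbb R}\cos\big(k(t-s)\big)\frac{\hat c(k\theta)^2}{k^2}\,dk\,d\theta, \tag{3}$$
where $d\theta$ is unnormalized surface measure.

The Ginibre process is an example. The next theorem shows that $\eta\to0$ cannot be dropped from Theorem 2(a).

**Theorem 4 (radii comparable to the window).** Let $N$ be Brillinger-mixing and $W=rD$, where $r\to\infty$ and $D$ is a convex body of volume one. Assume $|D\cap(D-z)|>0$ for all $z\in RB$. On $D\times D$ put
$$f_t(x,y)=\frac{1_{tB}(y-x)}{|D\cap(D-y+x)|},$$
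$$\bar f_t(x,y)=f_t(x,y)-\int_Df_t(x,z)\,dz-\int_Df_t(z,y)\,dz+|tB|.$$
Then
$$(\tilde K-K)(rt)\Rightarrow\sigma^2\lambda^{-2}\big(I_2(\bar f_t)-|tB|\big),$$
where $I_2$ is the double Wiener–Itô integral with respect to white noise on $D$. If $\sigma>0$, the limit is non-Gaussian for every $t>0$.

**Corollary 5 (a distribution-free test).** Assume (A) and Brillinger-mixing. Let $K_0(\rho)=|\rho B|+g_0(\rho)$ be a hypothesized K-function with a finite limit $g_0(\infty)$. Put
$$\mathcal T_n=\frac{\sup_{\rho\le r}|\tilde K(\rho)-K_0(\rho)|}{|\hat\lambda^{-1}+g_0(\infty)|\,\sqrt{2|B|r^d/V}}.$$
If $K=K_0$ and $\sigma>0$, then $\mathcal T_n\Rightarrow\sup_{[0,1]}|\mathbb B|$. If $K\ne K_0$, then $\mathcal T_n\to\infty$ in probability.

Heinrich's one-sample tests require a specified intensity, have noise level $r^d/\sqrt V$, and are restricted to $\alpha\le1/2$. This test needs only $K_0$, has noise level $r^{d/2}/\sqrt V$, and is consistent throughout (A).

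Theorems 2–4 use cumulants of all orders, whereas (1) and Theorem 1 need only finitely many. I do not know whether the logarithm in Theorem 1 is necessary under $B_4$-mixing alone.

## 3. Preliminaries

Constants $C,c>0$ do not depend on $n$, and estimates are asserted for large $n$.

### 3.1 Erosions of convex bodies

For a finite set $F\ni0$, put $W_F=\bigcap_{z\in F}(W-z)$. Let $H_F$ denote the support function of $F$. The lower bound below is of Matheron's type [11].

**Lemma 6.** Let $A=V^{-1}\int H_F\,d\Sigma_W$. Then $|W_F|/V\ge1-A$. If $A<1$, then also $|W_F|/V\le(1-A/d)^d$. Hence, uniformly over convex bodies, $|W_F|/V=1-A+O(A^2)$ as $A\to 0$.

*Proof.* First let $W$ be a polytope. For each facet $P$ with outer normal $\theta_P$, choose $z_P\in F$ with $\langle z_P,\theta_P\rangle=H_F(\theta_P)$.

Given $x\in W\setminus W_F$, take the largest $t\in[0,1)$ with $x+tF\subset W$. Some facet constraint is then active, so $x+tz_P\in P$ for some $P$. Thus $W\setminus W_F$ is covered by the prisms $P-[0,1]z_P$, whose volumes sum to $VA$. Approximation by polytopes and weak continuity of $\Sigma_W$ give the lower bound in general.

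If $A<1$, then $W_F$ is a convex body and $H_{W_F}+H_F\le H_W$. Minkowski's first inequality [13] and the identity $\int H_W\,d\Sigma_W=dV$ give
$$V^{1-1/d}|W_F|^{1/d}\le\frac1d\int H_{W_F}\,d\Sigma_W\le V(1-A/d).\qquad∎$$

Write $\omega(z)=V/|W_z|$. Lemma 6 and the monotonicity of surface area give, for every convex body $E\subset W$,
$$\|1_E(\cdot+u)-1_E\|_1\le2S|u|. \tag{4}$$
Under (A), Lemma 6 also gives $\omega(z)=1+O(\eta)$ uniformly for $|z|\le Cr$. The isoperimetric inequality gives $r^d/V\le C\eta^d$. Therefore
$$r^d/V\to0,\qquad V\eta\to\infty. \tag{5}$$

### 3.2 Cumulants

Let $\xi=N-\lambda\,\mathrm{Leb}$, and write $\xi^2(f)=\iint f\,d\xi\,d\xi$, with the diagonal included.

An ordinary cumulant measure is a finite sum of factorial cumulant measures placed on diagonals. So under $B_k$-mixing, $k\ge2$, there is a finite signed measure $c_k$ with
$$\operatorname{cum}\big(\xi(h_1),\dots,\xi(h_k)\big)=\iint h_1(x)h_2(x+u_2)\cdots h_k(x+u_k)\,dx\,c_k(du).$$
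For $k=2$ this is the symmetric measure $c_2$ defined above, which has total mass $\sigma^2$. In particular,
$$\operatorname{Var}\xi(h)\le C\|h\|_2^2,\qquad \|\delta\|_{L^2}\le CV^{-1/2}.$$
Let $\nu_k$ be the $u_2$-marginal of $|c_k|$.

We use the Leonov–Shiryaev formula [10; 4, §2.3]. Give each linear form one variable and each quadratic form two. Their joint cumulant is a sum over the partitions of these variables that connect all the forms. Each term integrates the product of the kernels against the product of the cumulant measures of the blocks. Since $\xi$ is centred, partitions with singletons contribute nothing.

For example, for bounded symmetric $f,f'$ supported in $W^2$,
$$\begin{aligned}\operatorname{Cov}\big(\xi^2(f),\xi^2(f')\big)={}&2\iint\langle f,f'(\cdot+u,\cdot+u')\rangle\,c_2(du)c_2(du')\\&+O(V\|f\|_\infty\|f'\|_\infty).\end{aligned} \tag{6}$$

**Lemma 7.** Let $p+q\ge2$ and let $N$ be $B_{2q+p}$-mixing. Let $\psi:\mathbb R^d\to[0,1]$ be even and integrable. Suppose that
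$$|f_i(x,y)|\le1_W(x)1_W(y)\psi(y-x),\qquad |h_j|\le1_W.$$
Then the joint cumulant of $\xi^2(f_1),\dots,\xi^2(f_q),\xi(h_1),\dots,\xi(h_p)$ is bounded in absolute value by
$$\begin{cases}CV\big(\nu_{2q}(\psi)+\sum_{i=1}^{q-1}\|\psi\|_1^i\big),&p=0,\\ C\|h_1\|_1(1+\|\psi\|_1)^{q-1},&p=1,\\ C\min_j\|h_j\|_1(1+\|\psi\|_1)^q,&p\ge2.\end{cases}$$

*Proof.* Fix a contributing partition with $\beta$ blocks. Regard the blocks as vertices and the quadratic forms as edges. This multigraph is connected, so $\beta\le q+1$. There are no singletons, so $\beta\le q$ when $p\le1$.

Each block has a base point, integrated against Lebesgue measure, and offsets, integrated against a finite measure. Fix the offsets and choose a spanning tree.

Keep the factors $\psi$ on the tree edges. Also keep one factor $|h_j|$ of least integral, or one factor $1_W$ if $p=0$, and take its block as the root. Bound all other factors by one. Integrating the base points from the leaves to the root gives $\|h_j\|_1\|\psi\|_1^{\beta-1}$, respectively $V\|\psi\|_1^{\beta-1}$. Integrating the offsets costs a constant.

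If $p=0$ and $\beta=1$, keep instead $1_W(x)\psi(u_2)$, which gives $V\nu_{2q}(\psi)$. ∎

### 3.3 An exact decomposition

For an even function $\psi$, put
$$k_\psi(x,y)=\frac{1_W(x)1_W(y)\psi(y-x)}{|W_{y-x}|},\qquad Q(\psi)=\xi^2(k_\psi)-c_2(\psi).$$
Then $\mathbf EQ(\psi)=0$. Abbreviate $k_\rho=k_{1_{\rho B}}$ and $Q(\rho)=Q(1_{\rho B})$.

With $\ell_z=1_{W_z}/|W_z|-1_W/V$, we have
$$L(\rho)=\int_{\rho B}\xi(\ell_z)\,dz,\qquad \iint k_\rho(x,y)\,\xi(dx)\,dy=L(\rho)+|\rho B|\delta.$$
Since $N$ is simple, $T(\rho)=\iint k_\rho\,dN\,dN-\hat\lambda$. Substitute $N=\xi+\lambda\,\mathrm{Leb}$ and use $c_2(\rho B)=\lambda+\lambda^2g(\rho)$. This gives the Hoeffding-type identities
$$T-\lambda^2K=Q+2\lambda L+(2\lambda|\rho B|-1)\delta, \tag{7}$$
$$\hat\lambda^2(\tilde K-K)=Q-2\delta L-(1+2\lambda g)\delta-\delta^2K, \tag{8}$$
with all functions evaluated at $\rho$.

## 4. Uniform estimates and proof of Theorem 1

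The next two results use only that $r\to\infty$, $r^d\le CV$, $\eta\le C$, and $\omega\le1+C\eta$ on the sets involved. They therefore apply both under (A) and in Theorem 4. A sequence of processes is *C-tight* if it is tight and all its limit points have continuous paths.

**Lemma 8.** Under $B_2$-mixing, $L(r\,\cdot)/b$ is C-tight, and its supremum norm is bounded in $L^2$.

*Proof.* Direct calculation gives, for $z\in rRB$,
$$\|\ell_z\|_2^2=\frac{\omega(z)-1}V\le\frac{C\eta}V,\qquad\|\ell_z\|_1=2\Big(1-\frac1{\omega(z)}\Big)\le C\eta. \tag{9}$$
By Cauchy–Schwarz, for $s\le t$,
$$b^{-2}|L(rt)-L(rs)|^2\le|B|(t^d-s^d)\cdot\frac V\eta\int_{RB}\xi(\ell_{ry})^2\,dy.$$
The random factor on the right does not depend on $s,t$, and has bounded mean by (9). Since $L(0)=0$, both claims follow. ∎

For a scale $v=v_n$, put $X(\psi)=\sqrt{V/v}\,Q(\psi)$. We use two families of sets indexed by $t\in[0,R]$:

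- **(I)** $A_t=rtB$, with $v=r^d$;
- **(II)** $A_t=(r+t)B\setminus rB$, with $v=r^{d-1}$ and $d\ge2$.

**Proposition 9.** In both cases, $B_4$-mixing implies
$$\Big\|\sup_t|X(1_{A_t})|\Big\|_{L^2}\le C\log V.$$
Under $B_8$-mixing this norm is bounded, and $t\mapsto X(1_{A_t})$ is C-tight.

*Proof.* We use dyadic chaining, as in the Rademacher–Menshov inequality, after a time change that absorbs the cumulant measures.

*Moments.* Put $M=Vv$ and
$$\mu=v^{-1}(\mathrm{Leb}+|c_2|+\nu_4+\nu_8),$$
omitting $\nu_8$ if only $B_4$-mixing is assumed. Let $\psi$ be even with $0\le\psi\le1_{A_R}$. Then $\mu(\psi)\le C$, and Lemma 7 gives
$$\mathbf EX(\psi)^2\le C\mu(\psi),\qquad \mathbf EX(\psi)^4\le C\big(\mu(\psi)^2+\mu(\psi)/M\big). \tag{10}$$
The second bound uses $B_8$-mixing. It holds because the fourth cumulant is at most $CM^{-2}V\sum_{i=1}^3(v\mu(\psi))^i$, and $v\le CV$.

*Bracketing.* Let $\psi'$ be even with $0\le\psi'\le\psi$. Since $|\xi|\le\xi+2\lambda\,\mathrm{Leb}$ as measures,
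$$|\xi^2(k_{\psi'})|\le\xi^2(k_\psi)+4\lambda\iint k_\psi(x,y)\,N(dx)\,dy\le\xi^2(k_\psi)+C\hat\lambda\|\psi\|_1.$$
After centring and scaling, this becomes
$$|X(\psi')|\le|X(\psi)|+C(1+\hat\lambda)\sqrt M\,\mu(\psi). \tag{11}$$

*Time change.* The function $\Phi(t)=\mu(A_t)$ is strictly increasing and right-continuous. Moreover,
$$c\le m:=\Phi(R)\le C,\qquad|\Phi(t)-\Phi(s)|\le C|t-s|+C/v. \tag{12}$$
For $u\in[0,m]$, let $t=\min\{s:\Phi(s)\ge u\}$ and $A_{t-}=\bigcup_{s<t}A_s$. Define
$$\psi_u=(1-p)1_{A_{t-}}+p1_{A_t},$$
where $p$ is the largest number in $[0,1]$ for which $\mu(\psi_u)=u$. Then $\psi_u$ increases with $u$, and $\psi_{\Phi(t)}=1_{A_t}$. Put $Y(u)=X(\psi_u)$. By (10), $Y(0)=0$ almost surely.

*Chaining.* Choose $J$ with $M\le2^J<2M$. For $j\le J$, divide $[0,m]$ into $2^j$ equal intervals. Let $D_j$ be the largest absolute increment of $Y$ between consecutive endpoints. Summing (10) over these intervals gives $\mathbf ED_j^2\le C$. Under $B_8$-mixing it also gives $\mathbf ED_j^4\le C2^{-j}$.

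Let $u_j$ be the largest level-$j$ grid point not exceeding $u$. Then $|Y(u_j)-Y(u_{j-1})|\le D_j$. By (11),
$$|Y(u)-Y(u_J)|\le D_J+C(1+\hat\lambda)M^{-1/2}.$$
Hence, for $i\le J$,
$$\sup_{|u-u'|\le m2^{-i}}|Y(u)-Y(u')|\le C\sum_{j=i}^JD_j+C(1+\hat\lambda)M^{-1/2}.$$
Taking $i=0$ proves the first claim, because $J\le C\log V$.

Under $B_8$-mixing, the right side has $L^2$ norm at most $C(2^{-i/4}+M^{-1/2})$. The case $i=0$ gives the uniform bound. Letting $n\to\infty$ and then $i\to\infty$, and using (12), gives C-tightness of $Y\circ\Phi$. ∎

**Proof of Theorem 1.** By (7),
$$\Delta_n(t)-2\lambda|B|t^d\sqrt V\delta=r^{-d/2}\frac{Q(rt)}a+2\lambda\sqrt\eta\,\frac{L(rt)}b-r^{-d}\sqrt V\delta. \tag{13}$$
Apply Proposition 9 in case (I), Lemma 8, and $\|\sqrt V\delta\|_{L^2}\le C$. The equivalence follows from Slutsky's lemma and evaluation at $t=R$. ∎

## 5. Proofs of Theorem 2 and Corollary 5

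Let $v\to\infty$ with $v\le r^d$. Call a sequence of even functions $\psi=\psi_n$ *admissible* if $|\psi|\le C$, $\|\psi\|_1\le Cv$, and $\psi$ is supported in $\{|z|\le Cr\}$.

**Lemma 10.** Assume (A) and Brillinger-mixing. Consider finitely many *quadratic* variables $X(\psi)$, with $\psi$ admissible, and *linear* variables $\sqrt V\delta$ and $L(rt)/b$.

All their joint cumulants of order at least three tend to zero. So do all covariances between a quadratic and a linear variable. Moreover,
$$\operatorname{Cov}\big(X(\psi),X(\psi')\big)=\frac2v\iint\psi(z)\psi'(z+u)\,dz\,(c_2*c_2)(du)+o(1). \tag{14}$$

*Proof.* Up to an additive constant, $X(\psi)=(Vv)^{-1/2}\xi^2(Vk_\psi)$.

Each linear variable has the form $m^{-1/2}\xi(h)$, with $|h|\le C1_W$ and $\|h\|_1\le Cm$. For $\sqrt V\delta$, take $m=V$ and $h=1_W$. For $L(rt)/b$, take $m=V\eta$ and $h=V\int_{tB}\ell_{ry}\,dy$, and use (9).

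Apply Lemma 7, with a constant multiple of the maximum of the functions $|\psi|$ as envelope. A joint cumulant of $q$ quadratic and $p$ linear variables is at most a constant times
$$\begin{cases}(v/V)^{q/2-1},&p=0,\\ v^{-1/2}(v/V)^{(q-1)/2},&p=1,\\ (V\eta)^{1-p/2}(v/V)^{q/2},&p\ge2.\end{cases}$$
By (5), for $p+q\ge2$ this tends to zero unless $(q,p)$ is $(2,0)$ or $(0,2)$.

For (14), formula (6) shows that the covariance equals
$$\frac2v\iiint\psi(z)\psi'(z+u'-u)\,\Omega(z,u,u')\,dz\,c_2(du)c_2(du')+O(1/v),$$
where
$$\Omega(z,u,u')=\omega(z)\,\omega(z+u'-u)\,|W_{\{0,z,u,z+u'\}}|/V.$$
The factor $\Omega$ is bounded on the support of the integrand. For fixed $u,u'$, it tends to one uniformly in $|z|\le Cr$, by Lemma 6. Dominated convergence and the symmetry of $c_2$ give (14). ∎

**Proof of Theorem 2(a).** Take $v=r^d$. By (14),
$$a^{-2}\operatorname{Cov}\big(Q(rs),Q(rt)\big)=2\int|sB\cap(tB-u/r)|\,(c_2*c_2)(du)+o(1).$$
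This tends to $2\sigma^4|B|\min(s,t)^d$. Lemma 10, the method of moments and Proposition 9 give $Q(r\,\cdot)/a\Rightarrow\lambda^2U$.

By Lemma 8 and the boundedness of $g$, the other terms in (8) are, uniformly for $\rho\le rR$,
$$O_P\big(bV^{-1/2}+V^{-1/2}+r^d/V\big)=a\,O_P\big(a\sqrt\eta+r^{-d/2}+a\big)=o_P(a).$$
Since $\hat\lambda\to\lambda$ in probability, (a) follows.

**Proof of Theorem 2(b).** We compute the covariance of $L$. Let $y,z\in RB$. By (4) and (9),
$$\|\ell_{rz}(\cdot+u)-\ell_{rz}\|_2^2\le C\frac\eta V\min(1,|u|/r).$$
Cauchy–Schwarz and dominated convergence therefore give, uniformly in $y,z$,
$$\frac V\eta\operatorname{Cov}\big(\xi(\ell_{ry}),\xi(\ell_{rz})\big)=\sigma^2\frac V\eta\langle\ell_{ry},\ell_{rz}\rangle+o(1).$$
By Lemma 6,
$$\begin{aligned}V\langle\ell_{ry},\ell_{rz}\rangle&=\frac{V\,|W_{\{0,ry,rz\}}|}{|W_{ry}|\,|W_{rz}|}-1\\&=\eta\int\big(H_{\{0,y\}}+H_{\{0,z\}}-H_{\{0,y,z\}}\big)\frac{d\Sigma_W}S+O(\eta^2).\end{aligned}$$
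The integrand equals $\min(\langle y,\theta\rangle_+,\langle z,\theta\rangle_+)$, which is continuous in $\theta$. Integrating over $y\in sB$ and $z\in tB$ gives
$$b^{-2}\operatorname{Cov}\big(L(rs),L(rt)\big)\to\sigma^2\,\mathbf E\,G(s)G(t).$$

Next, Lemma 7 and the representation of the linear variables in the proof of Lemma 10 give
$$\big|\operatorname{Cov}\big(\sqrt V\delta,L(rt)/b\big)\big|\le \frac{CV\eta}{\sqrt V\sqrt{V\eta}}=C\sqrt\eta\to0.$$
Lemmas 8 and 10 and Proposition 9 now yield
$$\big(\sqrt V\delta,\ Q(r\,\cdot)/a,\ L(r\,\cdot)/b\big)\Rightarrow(\sigma Z,\ \lambda^2U,\ \sigma G).$$
The three limits are jointly Gaussian and uncorrelated, hence independent. Now use the remainder estimate from (a) and $\hat K-\tilde K=2L/\hat\lambda$. The limits for $\hat K-K$ follow by addition, since the limiting paths are continuous. ∎

**Proof of Corollary 5.** If $K=K_0$, then $\hat\lambda^{-1}+g_0(\infty)\to\sigma^2/\lambda^2$ in probability. Apply Theorem 2(a) with $R=1$, and Brownian scaling.

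If $K(\rho_0)\ne K_0(\rho_0)$, the same theorem shows that the numerator is at least $|K(\rho_0)-K_0(\rho_0)|-O_P(a)$. The denominator is $O_P(a)$, and $a\to0$. ∎

## 6. Proof of Theorem 3

Now $v=r^{d-1}$. The indicator of a ball of radius $r$ is not admissible at this scale. We split it into an admissible shell function and a slowly varying part. The latter contributes little because $\sigma=0$.

Fix $w\ge1$. Let $\chi_w$ equal one on $(-\infty,0]$, equal zero on $[w,\infty)$, and be linear in between. Put $\phi_{t,w}=1_{(-\infty,t]}-\chi_w$. Then
$$1_{(r+t)B}(z)=\phi_{t,w}(|z|-r)+\chi_w(|z|-r).$$

**Step 1: the shell part.** The functions $\phi_{t,w}(|\cdot|-r)$ are admissible. For fixed $x,u,\theta$ we have $|(r+x)\theta+u|-r\to x+\langle u,\theta\rangle$. In polar coordinates, dominated convergence shows that (14) tends to
$$2\int\!\!\int_{\mathbb S^{d-1}}\int_{\mathbb R}\phi_{s,w}(x)\,\phi_{t,w}(x+\langle u,\theta\rangle)\,dx\,d\theta\,(c_2*c_2)(du).$$
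By Plancherel's theorem, with $\hat\phi(k)=\int e^{-ikx}\phi(x)\,dx$, this equals
$$\frac1\pi\int_{\mathbb S^{d-1}}\int_{\mathbb R}\overline{\hat\phi_{s,w}(k)}\,\hat\phi_{t,w}(k)\,\hat c(k\theta)^2\,dk\,d\theta. \tag{15}$$
By Lemma 10, the variables $X(\phi_{t,w}(|\cdot|-r))$ have jointly Gaussian limits with this covariance.

Differentiating $\phi_{t,w}$ gives
$$ik\,\hat\phi_{t,w}(k)=-e^{-ikt}+w^{-1}\int_0^we^{-ikx}\,dx.$$
The last term is bounded by one, and for $k\ne0$ it tends to zero as $w\to\infty$. The hypotheses imply $|\hat c(k\theta)|\le C\min(1,|k|)$. By dominated convergence, (15) tends to (3) as $w\to\infty$.

**Step 2: the slowly varying part.** We claim that
$$\lim_{w\to\infty}\limsup_{n\to\infty}\operatorname{Var}X\big(\chi_w(|\cdot|-r)\big)=0. \tag{16}$$
Take $n$ so large that $r\ge w$. The constants in this step do not depend on $w$. Put
$$\Psi(z)=\omega(z)\chi_w(|z|-r),\qquad f(x,y)=1_W(x)1_W(y)\Psi(y-x).$$
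The variance in (16) is $(Vv)^{-1}\operatorname{Var}\xi^2(f)$.

By (4), $\omega$ is Lipschitz on $2rB$ with constant $CS/V\le C/r$. Thus $\Psi$ is bounded and supported in $2rB$, with $\|\nabla\Psi\|_\infty\le C/w$ and $\|\nabla\Psi\|_1\le Cv$. It follows that
$$\|\Psi(\cdot+u)-\Psi\|_2^2\le Cv|u|\min(1,|u|/w). \tag{17}$$

Define the mixed difference
$$\Box_{u,u'}f(x,y)=f(x+u,y+u')-f(x+u,y)-f(x,y+u')+f(x,y).$$
Expand its squared norm and integrate against $c_2\otimes c_2$. Terms that do not depend on both $u$ and $u'$ vanish, because $c_2$ has total mass zero. By the symmetry of $c_2$, (6) becomes
$$\operatorname{Var}\xi^2(f)=\frac12\iint\|\Box_{u,u'}f\|_2^2\,c_2(du)c_2(du')+O(V). \tag{18}$$

With $z=y-x$ and $e_u=1_W(\cdot+u)-1_W$, we have
$$\begin{aligned}\Box_{u,u'}f={}&1_W(x)1_W(y)\big[\Psi(z+u'-u)-\Psi(z+u')-\Psi(z-u)+\Psi(z)\big]\\&+e_u(x)1_W(y)\big[\Psi(z+u'-u)-\Psi(z-u)\big]\\&+1_W(x)e_{u'}(y)\big[\Psi(z+u'-u)-\Psi(z+u')\big]\\&+e_u(x)e_{u'}(y)\Psi(z+u'-u).\end{aligned}$$
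By (17), the first term has squared norm at most $CVv|u|\min(1,|u|/w)$. By (4) and (17), the second and third have squared norm at most $CSv|u||u'|$.

The fourth term satisfies the latter bound too. Indeed, by convexity each line parallel to $u'$ meets $\{e_{u'}\ne0\}$ in length at most $2|u'|$. So this set has volume at most $Cv|u'|$ inside any ball of radius $2r$. Integration over $x$ contributes a factor at most $2S|u|$.

By (18), the variance in (16) is therefore at most
$$C\int|u|\min(1,|u|/w)\,|c_2|(du)+CS/V+C/v.$$
Since $S/V\to0$ and $v\to\infty$, dominated convergence proves (16).

**Step 3: conclusion.** Steps 1 and 2 and the approximation theorem [2, Theorem 3.2] show that the finite-dimensional distributions of $\sqrt{V/v}\,Q(r+t)$ converge to those of $\Xi$. Tightness at $t=0$, together with Proposition 9 in case (II), gives C-tightness.

It remains to bound the other terms in (8). Since $\sigma=0$, (4) gives, for every convex body $E\subset W$,
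$$\operatorname{Var}N(E)=-\frac12\int\|1_E(\cdot+u)-1_E\|_2^2\,c_2(du)\le CS.$$
Hence $\delta$ and $\xi(\ell_z)$, for $|z|\le2r$, have $L^2$ norm at most $C\sqrt S/V$. Also
$$\sup_{\rho\le2r}|L(\rho)|\le\int_{2rB}|\xi(\ell_z)|\,dz.$$
The last three terms of (8) are thus, uniformly for $\rho\le 2r$,
$$O_P\big(r^dS/V^2+V^{-1/2}\big)=O_P\big(\eta v/V+V^{-1/2}\big)=o_P\big(\sqrt{v/V}\big).$$

Finally, $c_2(\{0\})=\lambda>0$, so the continuous function $\hat c$ is not identically zero. The variance in (3) is therefore positive. ∎

## 7. Proof of Theorem 4

Here $V=r^d$, $\eta$ is a positive constant, and $\omega$ is bounded on $rRB$. Let $I_1$ denote the Wiener integral on $D$.

For bounded $h$ supported in $D$, put $\xi_n(h)=r^{-d/2}\xi(h(\cdot/r))$. Then
$$\operatorname{Cov}\big(\xi_n(h),\xi_n(h')\big)=\int\langle h,h'(\cdot+u/r)\rangle\,c_2(du)\to\sigma^2\langle h,h'\rangle.$$
By Lemma 7, cumulants of order $p\ge3$ are $O(r^{d(1-p/2)})$. So $\xi_n(h)\Rightarrow\sigma I_1(h)$, jointly for finitely many $h$.

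Since $I_2(h\otimes h)=I_1(h)^2-\|h\|_2^2$, it follows that
$$\xi_n^2(f)-\mathbf E\xi_n^2(f)\Rightarrow\sigma^2I_2(f) \tag{19}$$
for finite linear combinations $f$ of functions $h\otimes h$. This convergence is joint with that of the linear forms.

For any bounded symmetric $f$ on $D^2$, (6) gives
$$\operatorname{Var}\xi_n^2(f)\le C\|f\|_2^2+C\|f\|_\infty^2r^{-d}.$$
Approximation in $L^2(D^2)$ extends the joint convergence (19) to all such $f$.

Put $h_t(x)=\int_Df_t(x,y)\,dy-|tB|$ for $x\in D$, so that $\int_Dh_t=0$. After rescaling, (8) reads, uniformly in $t$,
$$\begin{aligned}\hat\lambda^2(\tilde K-K)(rt)={}&\xi_n^2(f_t)-\mathbf E\xi_n^2(f_t)-2\xi_n(1_D)\xi_n(h_t)\\&-|tB|\,\xi_n(1_D)^2+o_P(1).\end{aligned}$$
This process is C-tight by Lemma 8 and Proposition 9. Its finite-dimensional limit is
$$\sigma^2\big(I_2(f_t)-2I_1(1_D)I_1(h_t)-|tB|\,I_1(1_D)^2\big)=\sigma^2\big(I_2(\bar f_t)-|tB|\big).$$

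For $t>0$, the function $f_t$ jumps across the hypersurface $\{y-x\in\partial(tB)\}$, which meets the interior of $D^2$. The function $f_t-\bar f_t$ is continuous on $D^2$. Thus $\bar f_t\ne0$ in $L^2$. A non-zero double Wiener–Itô integral has positive fourth cumulant, so the limit is not Gaussian when $\sigma>0$. ∎
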